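\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\divx}{\operatorname{div}_x}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{W}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Fractional powers of parabolic operators]{On local regularity for fractional powers of parabolic operators: a short proof by reduction to the local equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

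\begin{abstract}
We study solutions to
$$\cH^su=(\partial_t-\divx(A(x,t)\nabla_x))^su=0,\qquad s\in(0,1),$$
where $A$ is real, bounded, measurable and uniformly elliptic, but need not be symmetric. Litsg{\aa}rd and Nystr\"om established H\"older continuity and a Harnack inequality for this equation by means of a degenerate extension problem. We give a short proof of both results without the extension. We show that $u(\cdot,T)$ is the terminal value of a solution to the local equation $\cH w=0$, and that this solution is an explicit average of the functions $e^{-\rho\cH}u$. The proof applies on the natural domain of $\cH^s$ and gives constants independent of $s$.
\end{abstract}

\maketitle

\section{Introduction and background}

Since the work of Caffarelli and Silvestre \cite{CS07}, local estimates for fractional powers of differential operators have usually been obtained by adding a variable. For the heat operator $\cH=\partial_t-\Delta_x$ this method is due to Nystr\"om and Sande \cite{NS} and to Stinga and Torrea \cite{ST}. One solves
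\begin{equation}\label{ext}
(\lambda^{1-2s}\ru')'(\lambda)=\lambda^{1-2s}\cH\ru(\lambda),\quad\lambda>0,\qquad \ru(0)=u,
\end{equation}
and recovers $\cH^su$ as a weighted normal derivative at $\lambda=0$. Where $\cH^su$ vanishes, the even reflection of $\ru$ solves a degenerate parabolic equation with weight $|\lambda|^{1-2s}$, and the theory of Chiarenza and Serapioni \cite{ChS} can be applied. More general operators with time-independent coefficients are treated in this way in \cite{BDS,BGMN}. There are also arguments which work directly with the kernel, see \cite{CS14} for H\"older estimates for a class of master equations and \cite{CGL} for $(\partial_t-\Delta_x)^s$.

Litsg{\aa}rd and Nystr\"om \cite{LN} carried out the extension method for
$$\cH=\partial_t-\divx(A(x,t)\nabla_x),$$
with $A$ non-symmetric and merely measurable in all variables. For real $A$ they obtained H\"older continuity and a Harnack inequality for solutions to $\cH^su=0$. Their proof uses complex interpolation and the parabolic Kato square root estimate \cite{AEN} to place the extension in an energy space. It uses Gaussian bounds and approximation by resolvent kernels to control the size and sign of the extension. It ends with an appeal to a non-symmetric version of the weighted regularity theory. We know of no other proof in this generality.

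In this paper we replace these steps by one identity. Given $T\in\R$, let
\begin{equation}\label{Wintro}
W_T(x,t):=\frac{\sin(\pi s)}{\pi}\int_0^\infty\frac{(T-t)^s}{\rho^s\,(T-t+\rho)}\,(e^{-\rho\cH}u)(x,t)\dd\rho,\qquad t<T.
\end{equation}
This is an average with respect to a probability measure which concentrates at $\rho=0$ as $t\uparrow T$. An integration by parts shows that
\begin{equation}\label{keyintro}
\cH W_T=\frac{(T-t)^{s-1}}{\Gamma(s)}\,\cH^su\quad\text{for }t<T,\qquad W_T(\cdot,T)=u(\cdot,T).
\end{equation}
Hence $W_T$ solves the uniformly parabolic equation $\cH W_T=0$ wherever $\cH^su=0$. Both regularity theorems then follow from the classical estimates of Nash and Moser and an elementary comparison of the kernels in \eqref{Wintro} for two values of $T$.

The argument also gives more. The constants do not depend on $s$, and it suffices that $u\in\dom(\cH^s)$. In \cite{LN} it is assumed that $u\in\dom(\cH^{\bar s})$ with $\bar s=\max\{1/2,s+\varepsilon\}$, and for $s\neq1/2$ the removal of this assumption is left open in \cite[Section 7]{LN}.

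\subsection{Organization of the paper}
Section \ref{prelim} contains the definitions and the results which we quote. The theorems are stated in Section \ref{main}, where we also discuss related ideas. Section \ref{secext} treats the extension problem and is not used afterwards. We prove the equation in \eqref{keyintro} in Section \ref{seclocal}, and the two regularity theorems in Section \ref{secreal}. Section \ref{conc} contains a few remarks.

\section{Parabolic operators, their powers and the classical estimates}\label{prelim}

Let $H:=\Leb^2(\R^{n+1})$, with norm $\|\cdot\|_2$. Let $V$ be the space of all $v\in H$ for which $\nabla_xv$ and the half-order derivative $D_t^{1/2}v$ are square integrable. Let $A=A(x,t)$ be a measurable complex $n\times n$ matrix with
\begin{equation}\label{ellip}
c_1|\xi|^2\leq\Re(A(x,t)\xi\cdot\overline\xi),\qquad|A(x,t)\xi\cdot\zeta|\leq c_2|\xi||\zeta|,\qquad\xi,\zeta\in\mathbb C^n,
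\end{equation}
where $c_1,c_2\in(0,\infty)$. We set $\cH v:=\partial_tv-\divx(A\nabla_xv)$, in the sense of distributions, on the domain $\dom:=\{v\in V:\cH v\in H\}$. As test functions are dense in $V$, this is the operator defined through a sesquilinear form in \cite{LN}. Multiplication by a function $m=m(t)\in C_0^\infty(\R)$ preserves $V$. Hence it preserves $\dom$, and
\begin{equation}\label{leibniz}
\cH(mv)=m\cH v+m'v,\qquad v\in\dom.
\end{equation}

\subsection{The semigroup and the definition of $\cH^s$}
The operator $(\cH,\dom)$ is maximal accretive, see \cite[Lemma 4]{AE}. In particular it is closed, and $-\cH$ generates a strongly continuous semigroup of contractions on $H$, given by Hille's formula
\begin{equation}\label{hille}
\cS(\rho)u=e^{-\rho\cH}u=\lim_{j\to\infty}\Bigl(I+\frac\rho j\cH\Bigr)^{-j}u,\qquad u\in H.
\end{equation}
For $s\in(0,1)$, the power $\cH^s$ is the closure of Balakrishnan's operator, which is defined on $\dom$. Thus $\dom$ is a core for $\cH^s$. For $u\in\dom$ we have
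\begin{equation}\label{power}
\cH^su=\frac{s}{\Gamma(1-s)}\int_0^\infty\frac{u-\cS(\rho)u}{\rho^{1+s}}\dd\rho
=\frac1{\Gamma(1-s)}\lim_{R\to\infty}\int_0^R\rho^{-s}\cS(\rho)\cH u\dd\rho.
\end{equation}
The first equality is \cite[Proposition 3.2.1]{MS}, and the second follows on integrating by parts. Domains are equipped with their graph norms.

\begin{defn}
Let $O\subset\R^{n+1}$ be open. A function $u\in\dom(\cH^s)$ is a solution to $\cH^su=0$ in $O$ if $\cH^su$ vanishes a.e.\ in $O$. A function $w$ is a weak solution to $\cH w=0$ in $O$ if $w,\nabla_xw\in\Leb^2_{\mathrm{loc}}(O)$ and the equation holds in $O$ in the sense of distributions.
\end{defn}

\subsection{The estimates of Nash and Moser}
We write
\begin{gather*}
K_r(x):=\{y\in\R^n:\max_i|y_i-x_i|<r\},\qquad Q_r(x,t):=K_r(x)\times(t-r^2,t),\\
d(x,t,y,\tau):=|x-y|+|t-\tau|^{1/2}.
\end{gather*}
The only regularity result that we quote is the following one for the local, unweighted equation. It goes back to \cite{Nash,Moser}. For versions which do not require symmetry, see \cite{AS} and \cite[Chapter VI]{Lieb}.

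\begin{thm}\label{NM}
Let $A$ be real and satisfy \eqref{ellip}. Let $\Omega\subset\R^n$ be open, and let $w$ be a bounded weak solution to $\cH w=0$ in $O=\Omega\times(a,T)$. Then $w$ has a representative which is continuous on $\Omega\times(a,T]$, and the following hold with $c\geq1$ and $\alpha\in(0,1)$ depending only on $n$, $c_1$, $c_2$.
\begin{enumerate}
\item[(i)] If $Q_r(x,T)\subset O$ and $p\in\{1/2,2\}$, then
$$|w(x,T)|\leq c\Bigl(\fint_{Q_r(x,T)}|w|^p\Bigr)^{1/p}.$$
\item[(ii)] If $Q_{2r}(z,T)\subset O$ and $(x,t),(y,\tau)\in\overline{Q_r(z,T)}$, then
$$|w(x,t)-w(y,\tau)|\leq c\Bigl(\frac{d(x,t,y,\tau)}r\Bigr)^\alpha\sup_{O}|w|.$$
\item[(iii)] If $w\geq0$ and $K_{4r}(z)\times(T-4r^2,T)\subset O$, then
$$\sup_{K_{3r}(z)\times(T-2r^2,\,T-r^2/4)}w\leq c\inf_{K_{3r}(z)}w(\cdot,T).$$
\end{enumerate}
\end{thm}

The level $t=T$ can be included because the estimates hold uniformly on cylinders ending below $T$. For complex-valued $w$ one considers the real and imaginary parts separately.

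\section{Statement of the results}\label{main}

The following three theorems correspond to Theorems 3.1, 3.3 and 3.4 in \cite{LN}. The first concerns \eqref{ext}. It is essentially known from \cite{GMS}, and we include it so that all three results are proved here.

\begin{thm}\label{thmext}
Let $A$ satisfy \eqref{ellip}, let $0<s<s+\varepsilon\leq1$, and put $\bar s=\max\{1/2,s+\varepsilon\}$. For $u\in\dom(\cH^{\bar s})$ define $\ru(0):=u$ and, for $\lambda>0$,
$$\ru(\lambda):=\cU(\lambda)u:=\int_0^\infty P(\lambda,\rho)\cS(\rho)u\dd\rho,\qquad P(\lambda,\rho):=\frac{\lambda^{2s}e^{-\lambda^2/(4\rho)}}{4^s\Gamma(s)\rho^{1+s}}.$$
Then $\ru\in C_b([0,\infty),\dom(\cH^{\bar s}))\cap C^\infty((0,\infty),\dom)$ solves \eqref{ext}, and $\ru(\lambda)\to0$ in $H$ as $\lambda\to\infty$. Moreover,
\begin{equation}\label{extbound}
\sup_{\lambda>0}\|\lambda^{1-2s}\ru'(\lambda)\|_2\leq c(s,\varepsilon)\bigl(\|u\|_2+\|\cH^{s+\varepsilon}u\|_2\bigr),
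\end{equation}
and, with $c_s:=2^{1-2s}\Gamma(1-s)/\Gamma(s)$ and limits in $H$,
\begin{equation}\label{extlimit}
-\lim_{\lambda\downarrow0}\lambda^{1-2s}\ru'(\lambda)=-2s\lim_{\lambda\downarrow0}\frac{\ru(\lambda)-u}{\lambda^{2s}}=c_s\cH^su.
\end{equation}
\end{thm}

\begin{rem}
The factor $2s$ in \eqref{extlimit} is missing from the statement in \cite{LN}. The computation in Section \ref{secext} shows that it is needed.
\end{rem}

The main results are the next two. Given $(z_0,\tau_0)\in\R^{n+1}$, we let $\Pi:=\R^n\times(-\infty,\tau_0)$.

\begin{thm}\label{Holder}
Let $A$ be real and satisfy \eqref{ellip}, and let $s\in(0,1)$. Let $u\in\dom(\cH^s)$ be a solution to $\cH^su=0$ in $Q_{4r}(z_0,\tau_0)$ with $M:=\|u\|_{\Leb^\infty(\Pi)}<\infty$. Then $u$ has a representative which is continuous on $Q_{4r}(z_0,\tau_0)$, and
$$|u(x,t)-u(y,\tau)|\leq c\Bigl(\frac{d(x,t,y,\tau)}r\Bigr)^\alpha M\qquad\text{for all }(x,t),(y,\tau)\in Q_r(z_0,\tau_0).$$
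The constants $c\geq1$ and $\alpha\in(0,1)$ depend only on $n$, $c_1$, $c_2$.
\end{thm}

\begin{thm}\label{Harnack}
In the setting of Theorem \ref{Holder}, suppose also that $u\geq0$ on $\Pi$. Put
\begin{align*}
Q^-&:=K_{2r}(z_0)\times(\tau_0-3r^2/4,\tau_0-r^2/2),\\
Q^+&:=K_{2r}(z_0)\times(\tau_0-r^2/4,\tau_0).
\end{align*}
Then, with $c\geq1$ depending only on $n$, $c_1$, $c_2$,
$$\sup_{Q^-}u\leq c\inf_{Q^+}u.$$
\end{thm}

\subsection{Proofs}
By \eqref{keyintro}, each time slice of $u$ inherits the regularity of a solution to the local equation. To compare two slices, at times $t_1<t_2$, we compare $W_{t_1}$ with $W_{t_2}$ for $t<t_1$. The pointwise comparison degenerates as $t\uparrow t_1$. It loses a logarithm for the difference and at most a factor $(t_1-t)^{-1}$ for the quotient. These singularities belong locally to $\Leb^2$ and $\Leb^{1/2}$, respectively, so Theorem \ref{NM}(i) removes them.

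\subsection{Perspectives: related ideas}
The kernel in \eqref{Wintro} is classical. It is the density of the overshoot of an $s$-stable subordinator over the level $T-t$, which appears in the generalized arcsine law of Dynkin and Lamperti, see \cite[Chapter III]{Bertoin}. We were led to \eqref{Wintro} by stopping a subordinate diffusion when the subordinator passes the exit time of the diffusion. This construction underlies the work of Song and Vondra\v{c}ek \cite{SV}. No probability is used below. With $\theta=T-t$, the equation in \eqref{keyintro} formally reads $\cH\theta^s\cH^{s-1}\theta^{-1}=\theta^{s-1}\cH^s$. For $\cH=\partial_t$ this is a form of the second index law of fractional calculus, see \cite{Love}.

Reductions to the local equation have also been used before. Dipierro, Giacomin and Valdinoci \cite{DGV} write $s$-harmonic functions in a ball as superpositions of harmonic functions, and deduce the Harnack inequality for $(-\Delta)^s$ from the classical one. Lin, Lin and Uhlmann \cite{LLU} pass from non-local to local parabolic equations in the study of inverse problems. We have not found \eqref{keyintro}, or its application to regularity, in the literature on fractional parabolic operators.

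\section{The extension problem: proof of Theorem \ref{thmext}}\label{secext}

This is the usual semigroup computation, compare \cite{GMS,LN}. The general facts on sectorial operators which we use can be found in \cite[Chapters 2 and 3]{Haase}.

The kernel $P(\lambda,\cdot)$ has integral one, and $\ru(\lambda)=\int_0^\infty P(1,\rho)\cS(\lambda^2\rho)u\dd\rho$. As $\cS$ commutes with $\cH^{\bar s}$, dominated convergence gives $\ru\in C_b([0,\infty),\dom(\cH^{\bar s}))$. If $q\in\Sob^{1,1}_0(\R_+)$ and $v\in H$, then
\begin{equation}\label{parts}
\int_0^\infty q(\rho)\cS(\rho)v\dd\rho\in\dom,\qquad\cH\int_0^\infty q(\rho)\cS(\rho)v\dd\rho=\int_0^\infty q'(\rho)\cS(\rho)v\dd\rho.
\end{equation}
For $v\in\dom$ this is an integration by parts, and the general case follows as $\cH$ is closed. The map $\lambda\mapsto P(\lambda,\cdot)$ is smooth from $(0,\infty)$ to $\Sob^{1,1}_0(\R_+)$, and $\partial_\lambda(\lambda^{1-2s}\partial_\lambda P)=\lambda^{1-2s}\partial_\rho P$. Hence $\ru\in C^\infty((0,\infty),\dom)$ and \eqref{ext} holds.

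By \eqref{parts} and scaling, $\|\cU(\lambda)\cH v\|_2\leq c\lambda^{-2}\|v\|_2$ for $v\in\dom$. Since $c_1\|\nabla_xv\|_2^2\leq\Re\langle\cH v,v\rangle$, the maximal accretive operator $\cH$ is injective, and so it has dense range. The contractions $\cU(\lambda)$ therefore tend strongly to $0$ as $\lambda\to\infty$.

Next, let $\sigma:=s+\varepsilon$ and $g:=(I+\cH)^\sigma u$. Then $\|g\|_2\leq c(\|u\|_2+\|\cH^\sigma u\|_2)$ and $u=\int_0^\infty b(\rho)\cS(\rho)g\dd\rho$, where $b(\rho):=\rho^{\sigma-1}e^{-\rho}/\Gamma(\sigma)$ is decreasing on $\R_+$. Extending $b$ by zero, we get for $h>0$
$$\|u-\cS(h)u\|_2\leq\|b-b(\cdot-h)\|_{\Leb^1}\|g\|_2=2\|g\|_2\int_0^hb(\rho)\dd\rho\leq c\min\{1,h^\sigma\}\|g\|_2.$$
Thus $F(\rho):=\rho^{-1-s}(u-\cS(\rho)u)$ satisfies $\int_0^\infty\|F(\rho)\|_2\dd\rho\leq c\|g\|_2$, and the first equality in \eqref{power} extends to $\dom(\cH^\sigma)$ by density. Finally,
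\begin{align*}
-\frac{\ru(\lambda)-u}{\lambda^{2s}}&=\frac1{4^s\Gamma(s)}\int_0^\infty e^{-\lambda^2/(4\rho)}F(\rho)\dd\rho,\\
-\lambda^{1-2s}\ru'(\lambda)&=\frac1{4^s\Gamma(s)}\int_0^\infty\Bigl(2s-\frac{\lambda^2}{2\rho}\Bigr)e^{-\lambda^2/(4\rho)}F(\rho)\dd\rho.
\end{align*}
The factors multiplying $F$ in the integrands are bounded by $2$ in absolute value, which gives \eqref{extbound}. They tend to $1$ and $2s$ as $\lambda\downarrow0$, which gives \eqref{extlimit}.\qed

\section{Weak solutions to the local equation}\label{seclocal}

For $\theta,\rho>0$ let
$$k(\theta,\rho):=\frac{1}{\Gamma(s)\Gamma(1-s)}\,\frac{\theta^s}{\rho^s(\theta+\rho)}.$$
Euler's beta integral and a differentiation give
\begin{equation}\label{kernel}
\int_0^\infty k(\theta,\rho)\dd\rho=1,\qquad\theta\,\partial_\theta k=\Bigl(s-\frac\theta{\theta+\rho}\Bigr)k=-\partial_\rho(\rho k).
\end{equation}
In particular,
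\begin{equation}\label{kder}
|\partial_\theta k|\leq k/\theta.
\end{equation}

Given $u\in H$, we fix a version of $(\cS(\rho)u)(x,t)$ which is jointly measurable in $(\rho,x,t)$. As in \eqref{Wintro}, we put
\begin{equation}\label{W}
W_T(x,t):=\int_0^\infty k(T-t,\rho)\,(\cS(\rho)u)(x,t)\dd\rho,\qquad t<T.
\end{equation}
By \eqref{kder} we have $k(\theta,\rho)\leq\max\{\theta,\theta^{-1}\}k(1,\rho)$, and the function $\int_0^\infty k(1,\rho)|\cS(\rho)u|\dd\rho$ has norm at most $\|u\|_2$ in $H$. Hence, for a.e.\ $(x,t)$, the integral \eqref{W} converges absolutely for all $T>t$. For the same reason, $u\mapsto\eta W_T$ is bounded on $H$ whenever $\eta=\eta(t)\in C_0^\infty((-\infty,T))$.

\begin{lem}\label{key}
Let $u\in\dom(\cH^s)$, $T\in\R$ and $\eta\in C_0^\infty((-\infty,T))$. Then $\eta W_T\in\dom$ and
\begin{equation}\label{keyeq}
\cH(\eta W_T)=\eta'W_T+\eta\,\frac{(T-t)^{s-1}}{\Gamma(s)}\,\cH^su.
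\end{equation}
In particular, if $\cH^su=0$ in an open set $O$, then $W_T$ is a weak solution to $\cH W_T=0$ in $O\cap\{t<T\}$.
\end{lem}

\begin{proof}
As $\dom$ is a core for $\cH^s$ and $\cH$ is closed, we may assume that $u\in\dom$. Write $v=\cS(\rho)u$, $\theta=T-t$ and $k=k(\theta,\rho)$, so that $\partial_\rho v=-\cH v=-\cS(\rho)\cH u$. By \eqref{leibniz} and \eqref{kernel},
\begin{align*}
\cH(\eta kv)-\eta'kv&=\eta\bigl(k\,\cH v-(\partial_\theta k)v\bigr)
=\frac\eta\theta\bigl((\theta+\rho)k\,\cH v+\partial_\rho(\rho kv)\bigr)\\
&=\eta\,\frac{\theta^{s-1}}{\Gamma(s)}\,\frac{\rho^{-s}\cS(\rho)\cH u}{\Gamma(1-s)}+\partial_\rho\Bigl(\frac\eta\theta\,\rho kv\Bigr).
\end{align*}
On the support of $\eta$, the variable $\theta$ stays in a compact subset of $(0,\infty)$. Hence every term is a continuous $H$-valued function of $\rho>0$ with norm $O(\rho^{-s})$ as $\rho\downarrow0$, and we can integrate over $0<\rho<R$. The norm of $\eta\theta^{-1}\rho kv$ is $O(\rho^{1-s}/(1+\rho))$, so the integral of the last term tends to $0$ as $R\to\infty$. Now \eqref{keyeq} follows from \eqref{power} and the closedness of $\cH$. For the last statement, take $\eta=1$ on a given compact subinterval of $(-\infty,T)$ and recall that $\dom\subset V$.
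\end{proof}

\section{Real coefficients: local regularity}\label{secreal}

In this section $A$ is real, and $c$ denotes constants depending only on $n$, $c_1$, $c_2$. We begin with the weak maximum principle for $\cS$, proved by the standard truncation argument.

\begin{lem}\label{max}
Let $u\in H$ and $\rho>0$. If $|u|\leq M$ a.e.\ on $\Pi$, then $|\cS(\rho)u|\leq M$ a.e.\ on $\Pi$. If $u\geq0$ a.e.\ on $\Pi$, then $\cS(\rho)u\geq0$ a.e.\ on $\Pi$.
\end{lem}

\begin{proof}
We show that, for $M\geq0$, the closed set $\{u\in H:\Re u\leq M\text{ a.e.\ on }\Pi\}$ is invariant under $\cS(\rho)$. The first claim follows by applying this to $e^{i\gamma}u$, $\gamma\in\mathbb Q$. The second follows by applying it to $-u$ and $\pm iu$, with $M=0$.

By \eqref{hille} it is enough to prove invariance under $(I+\delta\cH)^{-1}$, $\delta>0$. Let $u$ belong to the set and put $v:=\Re\bigl((I+\delta\cH)^{-1}u\bigr)$. As $A$ is real, $v+\delta\cH v=\Re u$. Both $v$ and $g:=(v-M)_+$ belong to $\Leb^2(\R,\Sob^{1,2}(\R^n))$, and the equation gives $\partial_tv\in\Leb^2(\R,\Sob^{-1,2}(\R^n))$. We may therefore test the equation with $g$ on $\Pi$ and use the chain rule in $t$. This gives
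$$\iint_\Pi g^2\leq\iint_\Pi(v-\Re u)g=-\frac\delta2\int_{\R^n}g(x,\tau_0)^2\dd x-\delta\iint_\Pi A\nabla_xg\cdot\nabla_xg\leq0.$$
Hence $v\leq M$ a.e.\ on $\Pi$.
\end{proof}

From now on $u$ is as in Theorem \ref{Holder}. Let $\tau_0-16r^2<T<\tau_0$. By Lemma \ref{key}, $W_T$ is a weak solution to $\cH W_T=0$ in $Q_{4r}(z_0,\tau_0)\cap\{t<T\}$. By Lemma \ref{max} and \eqref{kernel}, $|W_T|\leq M$. We use the representative given by Theorem \ref{NM}, which is continuous up to $t=T$.

\begin{lem}\label{trace}
We have $u(x,T)=W_T(x,T)$ for a.e.\ $(x,T)\in Q_{4r}(z_0,\tau_0)$.
\end{lem}

\begin{proof}
For $(x,T)\in\R^{n+1}$ let $u_\delta(x,T)$ be the mean of $W_T$ over $Q_\delta(x,T)$. By continuity, $u_\delta(x,T)\to W_T(x,T)$ as $\delta\downarrow0$, at every point of $Q_{4r}(z_0,\tau_0)$. The substitution $\rho=(T-t)\xi$ in \eqref{W} gives
$$u_\delta(x,T)=\fint_{Q_1(0,0)}\int_0^\infty k(1,\xi)\,\bigl(\cS(\delta^2|\tau|\xi)u\bigr)(x+\delta y,T+\delta^2\tau)\dd\xi\dd y\dd\tau.$$
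Fix $(\xi,y,\tau)$ and regard the last factor as a function of $(x,T)$. Its norm in $H$ is at most $\|u\|_2$, and it tends to $u$ in $H$, because $\cS$ and the translations are strongly continuous. By Minkowski's inequality and dominated convergence, $u_\delta\to u$ in $H$. The two limits agree a.e.
\end{proof}

We redefine $u$ on a null set so that
\begin{equation}\label{rep}
u(x,T)=W_T(x,T)\qquad\text{for all }(x,T)\in Q_{4r}(z_0,\tau_0).
\end{equation}

\subsection{Proof of Theorem \ref{Holder}}
Let $(x_1,t_1),(x_2,t_2)\in Q_r(z_0,\tau_0)$ with $h:=t_2-t_1\geq0$. By \eqref{rep},
$$u(x_2,t_2)-u(x_1,t_1)=\bigl(W_{t_2}(x_2,t_2)-W_{t_2}(x_1,t_1)\bigr)+(W_{t_2}-W_{t_1})(x_1,t_1).$$
Both points lie in $\overline{Q_r(z_0,t_2)}$. By Theorem \ref{NM}(ii), the first term is at most $c\,(d(x_1,t_1,x_2,t_2)/r)^\alpha M$ in absolute value. For the second term, Lemma \ref{max}, \eqref{kder} and \eqref{kernel} show that, for a.e.\ $(x,t)$ with $t<t_1$,
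$$|(W_{t_2}-W_{t_1})(x,t)|\leq M\int_{t_1-t}^{t_2-t}\int_0^\infty|\partial_\theta k(\theta,\rho)|\dd\rho\dd\theta\leq M\log\Bigl(1+\frac h{t_1-t}\Bigr).$$
We apply Theorem \ref{NM}(i), with $p=2$, to the solution $W_{t_2}-W_{t_1}$ in $Q_r(x_1,t_1)$ and obtain
$$|(W_{t_2}-W_{t_1})(x_1,t_1)|^2\leq\frac{cM^2}{r^2}\int_0^\infty\log^2\Bigl(1+\frac h\theta\Bigr)\dd\theta\leq cM^2\frac h{r^2}.$$
As $h<r^2$, we have $h^{1/2}/r\leq(h^{1/2}/r)^\alpha$, and the H\"older estimate follows.

Every point of $Q_{4r}(z_0,\tau_0)$ lies in some $Q_{r'}(z',\tau')$ with $Q_{4r'}(z',\tau')\subset Q_{4r}(z_0,\tau_0)$. The estimate holds there for the same representative \eqref{rep}. Hence $u$ is continuous on $Q_{4r}(z_0,\tau_0)$.\qed

\subsection{Proof of Theorem \ref{Harnack}}
Let $(x_1,t_1)\in Q^-$ and $(x_2,t_2)\in Q^+$. By \eqref{kder}, the function $\theta\mapsto\theta k(\theta,\rho)$ is non-decreasing. By Lemma \ref{max}, $\cS(\rho)u\geq0$ on $\Pi$. Hence $W_{t_1}$ and $W_{t_2}$ are non-negative, and
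$$(t_1-t)W_{t_1}(x,t)\leq(t_2-t)W_{t_2}(x,t)\qquad\text{for a.e.\ $(x,t)$ with }t<t_1.$$
Since $r^2/4<t_2-t_1<3r^2/4$, we have
$$Q_r(x_1,t_1)\subset K_{3r}(z_0)\times(t_2-2r^2,t_2-r^2/4).$$
On this set, Theorem \ref{NM}(iii) and \eqref{rep} give $W_{t_2}\leq cW_{t_2}(x_2,t_2)=cu(x_2,t_2)$. Consequently,
$$0\leq W_{t_1}(x,t)\leq\frac{cr^2}{t_1-t}\,u(x_2,t_2)\qquad\text{in }Q_r(x_1,t_1).$$
Theorem \ref{NM}(i), with $p=1/2$, now yields
$$u(x_1,t_1)=W_{t_1}(x_1,t_1)\leq c\Bigl(\frac1{r^2}\int_0^{r^2}\frac{r}{\theta^{1/2}}\dd\theta\Bigr)^2u(x_2,t_2)=4c\,u(x_2,t_2).$$
This proves the theorem.\qed

\section{Concluding remarks}\label{conc}

Apart from semigroup theory, the identity \eqref{keyeq} rests only on the Leibniz rule \eqref{leibniz}. What matters is that the elliptic part of $\cH$ commutes with functions of $t$. It need not commute with $\partial_t$, and this is why time-dependent coefficients cause no additional work. In particular, Lemma \ref{key} holds for complex $A$. Real coefficients are needed only in Theorem \ref{NM} and Lemma \ref{max}. Finally, the reduction loses nothing in the H\"older exponent: for every $s\in(0,1)$, Theorem \ref{Holder} holds with the exponent $\alpha$ of the local equation.

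\end{document}
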